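\documentclass{amsproc}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}
\allowdisplaybreaks

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\nd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\sumx}{\sideset{}{^\star}\sum}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Non-vanishing at Special Points]{On the Non-vanishing of $\GL(3)\times\GL(2)$ $L$-functions at Special Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a Hecke--Maass cusp form $\phi$ for $\SL(3,\BZ)$, and let $u_j$ run through the Hecke--Maass cusp forms for $\SL(2,\BZ)$, with spectral parameters $t_j$. We prove unconditionally that $L(1/2+it_j,\phi\times u_j)\neq0$ for $\gg T^{2-\ve}$ of the forms with $t_j\leqslant T$. We also show that the harmonic second moment of these values has exact order $T^2\log T$. The first moment is not evaluated. Instead, the $L$-values are tested against a Dirichlet polynomial so long that the root numbers need not be averaged.
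\end{abstract}

\subjclass[2020]{11M41, 11F66, 11F72}
\keywords{Rankin--Selberg $L$-functions, special points, Kuznetsov formula, large sieve.}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $\{u_j\}$ be an orthonormal basis of Hecke--Maass cusp forms for $\SL(2,\BZ)$, with Laplace eigenvalues $1/4+t_j^2$, and call $s_j=1/2+it_j$ the special point of $u_j$. Interest in $L$-values at such points dates from 1985, when Phillips and Sarnak \cite{PS} related the destruction of Maass forms under deformation to the non-vanishing of $L(s_j,Q\times u_j)$, for $Q$ a holomorphic cusp form of weight $4$. For a fixed form $\pi$, put
\[
\mathcal N(T;\pi)=\#\{j:0<t_j\leqslant T,\ L(s_j,\pi\times u_j)\neq0\}.
\]

For a holomorphic newform $Q$ of prime level, Deshouillers and Iwaniec \cite{DI2} obtained $\mathcal N(T;Q)\gg T^{1-\ve}$. In 1993, Luo \cite{Luo1} reached
\begin{equation}\label{eq:Luo}
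\mathcal N(T;Q)\gg T^{2-\ve},
\end{equation}
and in 2001 he removed the $\ve$ \cite{Luo3}. Xu \cite{Xu} found a positive proportion of non-zero $L(s_j,u_j)$, and both proportions were recently made effective by Qi \cite{Qi1,Qi2}. Thus the problem is well understood when the fixed form has degree one or two.

In 2006, Venkatesh proposed the study of $L(s_j,\phi\times u_j)$ for a Hecke--Maass cusp form $\phi$ for $\SL(3,\BZ)$, and Young \cite{You} proved
\begin{equation}\label{eq:Young}
\sum_{t_j\leqslant T}|L(s_j,\phi\times u_j)|^2\ll T^{2+\ve}.
\end{equation}
For further work on second moments at special points, see \cite{CL,Qi3,QQ,Pre}. To our knowledge, it has remained open whether infinitely many of these degree-six values are non-zero. The usual route, through the first moment, meets an obstacle. The root number at $s_j$ oscillates like $t_j^{-6it_j}$. When it is averaged by the Kuznetsov formula, Kloosterman sums of modulus about $T^2$ appear, and the Weil bound returns only the trivial estimate.

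We avoid this average and establish the analogue of \eqref{eq:Luo} in degree three. Neither self-duality nor the Ramanujan conjecture is assumed for $\phi$.

\begin{thm}\label{thm:main}
Let $\phi$ be a Hecke--Maass cusp form for $\SL(3,\BZ)$. For any $\ve>0$ and $T$ large,
\[
\#\{j:0<t_j\leqslant T,\ L(1/2+it_j,\phi\times u_j)\neq0\}\gg_{\phi,\ve}T^{2-\ve}.
\]
\end{thm}

There are about $T^2/12$ forms in all, so the exponent $2$ is optimal. Along the way we sharpen \eqref{eq:Young} and match it from below. Let $\omega_j=|\rho_j(1)|^2/\cosh\pi t_j$ be the harmonic weight, and
\[
\gamma=\frac1{\zeta(3)}\mathop{\mathrm{Res}}_{s=1}L(s,\phi\times\tilde\phi).
\]

\begin{thm}\label{thm:second}
As $T\to\infty$,
\[
1-o(1)\leqslant\frac{\pi^2}{\gamma\,T^2\log T}\sum_{t_j\leqslant T}\omega_j|L(s_j,\phi\times u_j)|^2\leqslant5+o(1).
\]
\end{thm}

The diagonal terms suggest that this quotient tends to $3$. We prove neither that asymptotic nor a positive proportion in Theorem \ref{thm:main}.

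\subsection*{Notation}
Implied constants may depend on $\phi$, on $\ve$, and on fixed parameters such as $\delta,\eta,k$. The value of $\ve$ may change from line to line. \emph{Negligible} means $O(T^{-J})$ for every $J$. A \emph{weight} is a smooth function $w$ supported in $[1/2,2]$ with $w^{(i)}\ll_i1$. We write $P^+(\ell)$ and $P^-(\ell)$ for the largest and smallest prime factors of $\ell$, and $e(x)=\exp(2\pi ix)$. A star restricts a sum to reduced residues or to primitive characters.

\section{Theorems on Dirichlet Polynomials at Special Points}

\subsection{Definitions}
Let $A(m,n)$ and $\lambda_j(n)$ be the normalized Hecke coefficients of $\phi$ and $u_j$, and write $A(n)=A(1,n)$. Then
\[
L(s,\phi\times u_j)=\sum_{m,n}\frac{A(m,n)\lambda_j(n)}{(m^2n)^s}.
\]
Define the multiplicative functions
\[
f_j(\ell)=\ell^{-s_j}\sum_{m^2n=\ell}A(m,n)\lambda_j(n),\qquad \kappa(\ell)=\sum_{m^2n=\ell}|A(m,n)|^2 .
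\]
For $T$ large, set
\[
\varPi=\frac T{\log^2T},\qquad \Omega(t)=\exp\Big(-\frac{(t-T)^2}{\varPi^2}\Big),\qquad \CH=\frac{2\varPi T}{\pi\sqrt\pi}.
\]
We regard $f(\ell)$ and $\lambda(n)$ as functions of $j$, and for such functions we put
\[
\langle F,G\rangle=\frac1\CH\sum_j\omega_j\Omega(t_j)F_j\overline{G_j},\qquad
\|F\|_p^p=\frac1\CH\sum_j\omega_j\Omega(t_j)|F_j|^p .
\]
All our functions are $O((T+t_j)^{O(1)})$, so the terms with $t_j\notin[T/2,2T]$ are negligible.

\begin{defn}\label{defn:block}
Fix $0<\delta<1/4$. A \emph{block} is a sum $\CB=\sum_\ell c(\ell)f(\ell)$ of one of the following types, where $w$ is a weight.
\begin{itemize}
\item[(I)] $\sum_\ell f(\ell)w(\ell/N)$, with $1\leqslant N\leqslant T^{2-\delta}$.
\item[(II)] $\sum_{\ell\leqslant T^{1-\delta}}c(\ell)f(\ell)$, with arbitrary $|c(\ell)|\leqslant1$.
\item[(III)] $\sum_{M<p\leqslant2M}f(p)\sum_\ell f(\ell)w(\ell/N)$, with $p$ prime, $2\leqslant2N\leqslant M\leqslant T^{3/4}$ and $MN^{2/3}\leqslant T^{1-\delta}$.
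\end{itemize}
In (III) we have $\ell<p$, so $f(p)f(\ell)=f(p\ell)$.
\end{defn}

\subsection{Main Theorems}

\begin{thm}\label{thm:mean}
For two blocks $\CB_1,\CB_2$ with coefficients $c_1,c_2$,
\[
\langle\CB_1,\CB_2\rangle=\sum_\ell c_1(\ell)\overline{c_2(\ell)}\frac{\kappa(\ell)}\ell+O(T^{-\delta+\ve}).
\]
The implied constant involves only finitely many derivatives of the weights.
\end{thm}

Orthogonality alone controls the $2k$-th moment of a polynomial of length $M$ when $M^k\leqslant T$. For sums over primes we can go one moment further.

\begin{thm}\label{thm:primes}
Let $k\geqslant2$ be an integer, $1\leqslant M\leqslant\min\{T^{3/4},T^{1/(k-1)}\}$, and $|c(p)|\leqslant1$. Then
\[
\Big\|\sum_{M<p\leqslant2M}c(p)f(p)\Big\|_{2k}\ll T^\ve .
\]
\end{thm}

\begin{thm}\label{thm:smooth}
Fix $0<a<a'\leqslant1$. For $1\leqslant N\leqslant T^a$ and any weight $w$,
\[
\Big\|\sum_{P^+(\ell)\leqslant T^{3/4}}f(\ell)w(\ell/N)\Big\|_{2/a'}\ll T^\ve .
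\]
\end{thm}

\subsection{The Method, and Comparison with Earlier Work}
We write the $L$-value as a sum of length $T^{2-\delta}$, plus the root number times a dual sum of length $T^{1+\delta}$. We pair it with $W=\sum\rho(\ell)f(\ell)$, where $0\leqslant\rho\leqslant1$ and $\sum\rho(\ell)\kappa(\ell)/\ell$ is about $\Theta\gamma\log T$. In units of $\gamma\log T$, the first sum contributes about $\Theta$, and by Cauchy's inequality the dual sum contributes at most about $\sqrt\Theta$. So nothing need be known about the root number once $\Theta>1$.

To pass from this correlation to Theorem \ref{thm:main}, we need a bound for a moment of $W$ beyond the second. This forces us to discard the $\ell$ having a prime factor above $T^{3/4}$. Blocks of type (III), which reach beyond $\ell=T$, recover slightly more than is lost, and give $\Theta=1.0023\ldots$.

Several ingredients come from earlier work. Unbalanced approximate functional equations were used at special points by Luo \cite{Luo1}. Lower bounds by a test polynomial and H\"older's inequality are familiar from Rudnick and Soundararajan \cite{RSo}, whose polynomials are short. The representation of the Bessel integral in \S\ref{sec:Bessel}, and its use to reduce the off-diagonal to additive twists, follow Qi \cite{Qi1,Qi3}. Theorem \ref{thm:primes} combines Young's refinement \cite{You} of Luo's twisted large sieve \cite{Luo2} with the Hal\'asz--Montgomery inequality.

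\section{Preliminaries}

\subsection{Kuznetsov Trace Formula}
Let $\tau_{it}(n)=\sum_{ab=n}(a/b)^{it}$. For $h$ even, and holomorphic and rapidly decaying in $|\mathrm{Im}\,t|\leqslant1$, we have \cite{Kuz}
\begin{multline}\label{eq:Kuz}
\sum_j\omega_jh(t_j)\lambda_j(n_1)\lambda_j(n_2)+\frac1\pi\int h(t)\frac{\tau_{it}(n_1)\tau_{it}(n_2)}{|\zeta(1+2it)|^2}\nd t\\
=\frac{\delta_{n_1,n_2}}{\pi^2}\int h(t)\tanh(\pi t)t\nd t+\sum_c\frac{S(n_1,n_2;c)}cH\Big(\frac{4\pi\sqrt{n_1n_2}}c\Big),
\end{multline}
where
\begin{equation}\label{eq:H}
H(x)=\frac{2i}\pi\int h(t)J_{2it}(x)\frac{t\nd t}{\cosh\pi t}.
\end{equation}
By \cite{HL}, $\omega_j\ll t_j^\ve$. The Hecke relations give
\begin{equation}\label{eq:Hecke2}
\lambda_j(n_1)\cdots\lambda_j(n_k)=\sum_{m^2n=n_1\cdots n_k}c_{m,n}\lambda_j(n),
\end{equation}
with $c_{m,n}\ll(n_1\cdots n_k)^\ve$ depending on the $n_i$ but not on $j$.

\subsection{Maass Forms for $\SL(3,\BZ)$}
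We refer to \cite{Gol}. We have $A(n,m)=\overline{A(m,n)}$ and
\begin{equation}\label{eq:Hecke3}
A(m,n)=\sum_{d\mid(m,n)}\mu(d)A(m/d,1)A(n/d).
\end{equation}
The Satake parameters $\alpha_i(p)$ are the roots of $x^3-A(p)x^2+\overline{A(p)}x-1$. From this and \cite{KS},
\begin{equation}\label{eq:KS}
|\alpha_i(p)|\leqslant\min\{p^{5/14},|A(p)|+2\}.
\end{equation}
The archimedean parameters have real parts at most $5/14$ in absolute value. Since $\sum\kappa(\ell)\ell^{-s}=L(s,\phi\times\tilde\phi)/\zeta(3s)$, Rankin--Selberg theory gives
\begin{equation}\label{eq:RS}
\sum_{\ell\leqslant x}\frac{\kappa(\ell)}\ell=\gamma\log x+O(1).
\end{equation}
In particular $\sum_{n\leqslant x}|A(n)|^2\ll x$. By \cite[Propositions 2.3, 2.4]{RSa}, unconditionally,
\begin{equation}\label{eq:Mertens}
\sum_{p\leqslant x}\frac{|A(p)|^2\log^2p}p\sim\frac12\log^2x .
\end{equation}

\subsection{Large Sieve Inequalities}
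Let $a_n$ be supported on $n\ll N$, and put $\|a\|^2=\sum|a_n|^2$. For $Q\geqslant1$ and $U>0$,
\begin{equation}\label{eq:LSadd}
\frac1U\sum_{q\leqslant Q}\ \sumx_{b\,(q)}\int_{-U}^U\Big|\sum_na_ne\Big(\frac{bn}q+\frac{\xi n}N\Big)\Big|^2\nd\xi\ll\Big(Q^2+\frac N{1+U}\Big)\|a\|^2 .
\end{equation}
For $U\leqslant1$ this is the classical large sieve; for $U\geqslant1$ see \cite[Lemma 6.1]{You}. Write $F(\chi,v)=\sum a_n\overline\chi(n)n^{-iv}$. For $U\geqslant1$, Gallagher \cite{Gal} proved
\begin{align}
\sum_{\chi\,(q)}\int_{-U}^U|F(\chi,v)|^2\nd v&\ll(qU+N)\|a\|^2,\label{eq:LS1}\\
\sum_{q\leqslant Q}\ \sumx_{\chi\,(q)}\int_{-U}^U|F(\chi,v)|^2\nd v&\ll(Q^2U+N)\|a\|^2.\label{eq:LS2}
\end{align}
Let $\mathcal R$ be a set of pairs $(\chi,v)$, with $\chi$ primitive of conductor at most $Q$ and $|v|\leqslant U$, in which the $v$ belonging to one character are $1$-spaced. The Hal\'asz--Montgomery inequality \cite[Chapter 8]{Mon} states that
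\begin{equation}\label{eq:HM}
\sum_{(\chi,v)\in\mathcal R}|F(\chi,v)|^2\ll\big(N+|\mathcal R|QU^{1/2}\big)(NQU)^\ve\|a\|^2 .
\end{equation}

The spectral large sieve \cite[Theorem 2]{DI1} gives $\|\lambda(n)\|_2\ll T^\ve$ for $n\ll T^2$. Hence, by \eqref{eq:Hecke2},
\begin{equation}\label{eq:single}
\|\lambda(n)\|_{2k}\ll T^\ve\qquad\text{if }n^k\ll T^2 .
\end{equation}

\begin{lem}[Luo, Young]\label{lem:Young}
Let $a_n$ be real and supported on $N<n\leqslant2N$, with $N\ll T^2$. Put
\[
\mathcal S=\frac1{T^2}\sum_{t_j\leqslant2T}\omega_j\Big|\sum_na_n\lambda_j(n)n^{it_j}\Big|^2 .
\]
If $N\ll T$, then $\mathcal S\ll T^\ve\|a\|^2$. If $1\leqslant C\leqslant T$ and $C\asymp N/T$, then
\begin{multline*}
\mathcal S\ll T^\ve\|a\|^2\\
+\frac1T\sum_{q<C}\frac1{q^2}\sum_{0<|h|\leqslant qT^\ve}\int_{-1}^1\min\Big\{\frac1{|\nu|},\frac q{|h|}\Big\}\Big|\sum_na_nS(h,n;q)e\Big(\frac{\nu n}{qT}\Big)\Big|^2\nd\nu .
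\end{multline*}
\end{lem}

The first bound follows from \cite{Luo2}. The second is \cite[Theorem 7.1]{You} with $X=C$, in the form in which it is proved in \cite[\S8.2]{You}, before the minimum is replaced by its second entry.

\subsection{Fourier and Mellin Transforms}
For a weight $w$ let
\[
\widetilde w_\xi(s)=\int w(x)e(\xi x)x^{s-1}\nd x .
\]
By partial integration,
\begin{equation}\label{eq:decay}
\widetilde w_\xi(\sigma+iv)\ll_{\sigma,J}\Big(1+\frac{|v|}{1+|\xi|}\Big)^{-J}.
\end{equation}

\begin{lem}\label{lem:FM}
For $\psi$ bounded and compactly supported, and $U>0$,
\[
\frac1U\int_{-U}^U\Big|\int\widetilde w_\xi(iv)\psi(v)\nd v\Big|^2\nd\xi\ll\frac1{1+U}\min\Big\{\int|\psi|^2,\Big(\int|\psi|\Big)^2\Big\}.
\]
\end{lem}

\begin{proof}
The inner integral is the Fourier transform of $w(x)x^{-1}\int\psi(v)x^{iv}\nd v$. This function is supported in $[1/2,2]$. Its $L^2$-norm is $O(\|\psi\|_{L^2})$ by Plancherel, and trivially $O(\|\psi\|_{L^1})$. The same bounds therefore hold for both the $L^2$-norm and the supremum of its Fourier transform.
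\end{proof}

\subsection{Additive Twists}
For $(b,q)=1$ let $L(s;b/q)=\sum_nA(n)e(bn/q)n^{-s}$.

\begin{lem}\label{lem:twist}
The function $L(s;b/q)$ is entire, of polynomial growth in vertical strips. For fixed $J\geqslant2$,
\begin{equation}\label{eq:left}
L(1/2-J+iv;b/q)\ll q\,(q(1+|v|))^{3J}.
\end{equation}
For $Q,U\geqslant1$,
\begin{equation}\label{eq:meantwist}
\sum_{q\leqslant Q}\ \sumx_{b\,(q)}\int_{-U}^U|L(1/2+iv;b/q)|^2\nd v\ll(QU)^{2+\ve}.
\end{equation}
\end{lem}

\begin{proof}
Sorting by $d=(n,q)$, we obtain
\[
L(s;b/q)=\sum_{dq'=q}\frac1{\varphi(q')}\sum_{\chi\,(q')}\mathfrak g(\overline\chi)\chi(b)\sum_n\frac{A(dn)\chi(n)}{(dn)^s},
\]
where $\mathfrak g$ is the Gauss sum. If $\chi$ is induced by the primitive $\chi^\star$ modulo $q^\star$, then $|\mathfrak g(\overline\chi)|^2\leqslant q^\star$. The last series equals $L(s,\phi\times\chi^\star)\prod_{p\mid q}P_p(s)$. For $p^e\,\|\,d$ and $x=\chi^\star(p)p^{-s}$, the factors are
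\[
P_p(s)=p^{-es}\prod_i(1-\alpha_i(p)x)\cdot
\begin{cases}A(p^e),&p\mid q',\\ \sum_{n\geqslant0}A(p^{e+n})x^n,&p\nmid q'.\end{cases}
\]
This is a polynomial in $p^{-s}$. Its degree is at most $e$ if $p\mid q^\star$, at most $e+3$ if $p\mid q'$ and $p\nmid q^\star$, and at most $e+2$ if $p\nmid q'$. In each case the degree is at most $3\,\mathrm{ord}_p(q/q^\star)$. Since $|\alpha_i(p)|\leqslant p^{1/2}$,
\[
\prod_{p\mid q}P_p(s)\ll q^\ve(q/q^\star)^{3(1/2-\sigma)}\qquad(\sigma=\mathrm{Re}\,s\leqslant1/2).
\]
The continuation and \eqref{eq:left} now follow from the functional equation of $L(s,\phi\times\chi^\star)$.

On the critical line, Cauchy's inequality in $d$ and orthogonality in $b$ give
\[
\sumx_{b\,(q)}|L(s;b/q)|^2\ll q^\ve\sum_{dq'=q}\ \sum_{\chi\,(q')}\frac{dq^\star}{q'}|L(s,\phi\times\chi^\star)|^2 .
\]
After summation over $q\leqslant Q$, a given $\chi^\star$ has total weight $O(Q^\ve(Q/q^\star)^2)$. The approximate functional equation, \eqref{eq:RS} and \eqref{eq:LS2} yield the standard bound
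\[
\sum_{q^\star\leqslant Q^\star}\ \sumx_{\chi\,(q^\star)}\int_{-U}^U|L(1/2+iv,\phi\times\chi)|^2\nd v\ll\big(Q^{\star2}U+(Q^\star U)^{3/2}\big)^{1+\ve}.
\]
A dyadic summation over $Q^\star$ proves \eqref{eq:meantwist}.
\end{proof}

\section{Analysis for the Bessel Integral}\label{sec:Bessel}

Let $H(x,y)$ be the transform \eqref{eq:H} of
\[
h(t;y)=\Omega(t)y^{-2it}+\Omega(-t)y^{2it},
\]
and put
\[
g(r)=\frac4{\pi^2}\int\Omega(t)\tanh(\pi t)\exp(2itr)\,t\nd t,\qquad\varrho=T^{\ve-1}.
\]
Replacing $\tanh\pi t$ by $1$, we find
\begin{equation}\label{eq:g}
g(r)=2\CH\Big(1+\frac{i\varPi^2r}T\Big)\exp(2iTr-\varPi^2r^2)+O\Big(\frac{T^{-J}}{1+r^2}\Big).
\end{equation}
The next lemma is a variant of \cite[Lemma 4.3, Corollary 4.1]{Qi1}.

\begin{lem}\label{lem:Bessel}
For $x,y>0$,
\begin{equation}\label{eq:Bessel}
H(x,y)=\int_{-\varrho}^\varrho g(r)\cos\Big(\frac{xy}2\exp(r)+\frac x{2y}\exp(-r)\Big)\nd r+O(T^{-J}).
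\end{equation}
If $u=xy+x/y\leqslant T^{1-\ve}$, then $H(x,y)\ll u^{2/3}T^{-J}$.
\end{lem}

\begin{proof}
Insert the Mehler--Sonine formula
\[
\frac{J_{2it}(x)-J_{-2it}(x)}{\cosh\pi t}=\frac2{\pi i}\tanh(\pi t)\int\cos(x\cosh r)\exp(2itr)\nd r .
\]
The tail $|r|>R$ is $O_x((1+|t|)\exp(-R))$ by partial integration, so the integrations may be interchanged. The shift $r\to r+\log y$ and \eqref{eq:g} give \eqref{eq:Bessel}.

Now let $u\leqslant T^{1-\ve}$. Insert the main term of \eqref{eq:g} in \eqref{eq:Bessel}, and move the path up to $\mathrm{Im}\,r=T/\varPi^2$. The cosine stays bounded, because $uT/\varPi^2\ll1$. The exponential is negligible on the three new sides of the rectangle. Thus $H(x,y)\ll T^{-J}$. Moving the contour in \eqref{eq:H} to $\mathrm{Re}(it)=3/8$, where $J_{2it}(x)\ll x^{3/4}/|\Gamma(2it+1/2)|$, also gives $H(x,y)\ll T^2u^{3/4}$. Interpolating between the two bounds completes the proof.
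\end{proof}

\section{The Mean Value of Two Blocks}

In this section we prove Theorem \ref{thm:mean}.

\subsection{Application of Kuznetsov Formula}
Consider first any two sums
\begin{equation}\label{eq:general}
\CB_i=\sum_{m^2n\leqslant2T^{2-\delta}}b_i(m,n)\lambda_j(n)(m^2n)^{-it_j},\qquad b_i(m,n)\ll T .
\end{equation}
For a block, $b_i(m,n)=c_i(m^2n)A(m,n)/(m\sqrt n)$. Apply \eqref{eq:Kuz} with $h(t;y)$ and $y^2=m_1^2n_1/m_2^2n_2$. Up to a negligible error,
\[
\langle\CB_1,\CB_2\rangle+\mathscr E=\mathscr D+\mathscr O,
\]
where
\begin{align*}
\mathscr E&=\frac2{\pi\CH}\int\Omega(t)\frac{\CB_1(t)\overline{\CB_2(t)}}{|\zeta(1+2it)|^2}\nd t,\\
\mathscr D&=\frac1{2\CH}\sum_{m_1,m_2,n}b_1(m_1,n)\overline{b_2(m_2,n)}\,g\Big(\log\frac{m_2}{m_1}\Big),\\
\mathscr O&=\frac1\CH\sum_{m_1,m_2,n_1,n_2}b_1(m_1,n_1)\overline{b_2(m_2,n_2)}\sum_c\frac{S(n_1,n_2;c)}cH(x,y).
\end{align*}
Here $\CB_i(t)$ is \eqref{eq:general} with $\tau_{it}(n)$ and $t$ in place of $\lambda_j(n)$ and $t_j$, and $x=4\pi\sqrt{n_1n_2}/c$. Thus
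\begin{equation}\label{eq:xy}
xy=\frac{4\pi m_1n_1}{cm_2},\qquad\frac xy=\frac{4\pi m_2n_2}{cm_1},\qquad u=\frac{4\pi(m_1^2n_1+m_2^2n_2)}{cm_1m_2}.
\end{equation}

\subsection{Asymptotic for the Diagonal Sum}
If $m_1\neq m_2$, then $|\log(m_2/m_1)|\gg T^{\delta/2-1}$. So \eqref{eq:g} gives
\begin{equation}\label{eq:diag}
\mathscr D=\sum_{m,n}b_1(m,n)\overline{b_2(m,n)}+O(T^{-J}).
\end{equation}
For blocks this is the main term of Theorem \ref{thm:mean}. We record a consequence for short sums.

\begin{lem}\label{lem:short}
Fix $\eta>0$ and an integer $k\geqslant1$. If $N^k\leqslant T^{1-\eta}$, then
\[
\Big\|\sum_{n\leqslant N}a_n\lambda_j(n)n^{-it_j}\Big\|_{2k}\ll T^\ve\|a\| .
\]
Moreover $\|1\|_2\ll1$.
\end{lem}

\begin{proof}
Take $\CB_1=\CB_2=\CB$ supported on $m^2n\leqslant T^{1-\eta}$. Then $\mathscr E\geqslant0$, and $\mathscr O$ is negligible by \eqref{eq:xy}, Lemma \ref{lem:Bessel} and the Weil bound. By homogeneity, $\|\CB\|_2^2\ll\sum|b(m,n)|^2$. By \eqref{eq:Hecke2}, the $k$-th power of the given sum is such a $\CB$, and the divisor bound gives $\sum|b(m,n)|^2\ll T^\ve\|a\|^{2k}$.
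\end{proof}

\subsection{The Eisenstein Contribution}
From now on the $\CB_i$ are blocks. Since $1/\zeta(1+2it)\ll\log(|t|+2)$, the bound $\mathscr E\ll T^{-\delta+\ve}$ will follow from
\begin{equation}\label{eq:Eis}
\int_{-2T}^{2T}|\CB(t)|^2\nd t\ll T^{2-\delta+\ve}.
\end{equation}
For type (II), trivially $|\CB(t)|^2\ll T^{1-\delta+\ve}$. For type (I), the identity
\[
\sum_{m,n}A(m,n)\tau_{it}(n)(m^2n)^{-s}=L(s+it,\phi)L(s-it,\phi)
\]
shows that
\[
\CB(t)=\sum_l\frac{A(l)}{l^{1/2+2it}}\sum_n\frac{A(n)}{\sqrt n}w\Big(\frac{ln}N\Big).
\]
The inner sum is $O(1)$ by Mellin inversion, as $L(s,\phi)$ is entire. By \eqref{eq:LS1} with $q=1$, the integral in \eqref{eq:Eis} is $O((T+N)T^\ve)$. For type (III), the sum over $p$ is $O(\sqrt M)$, so the integral is $O(MT^{1+\ve})=O(T^{7/4+\ve})$. This proves \eqref{eq:Eis}.

\subsection{Treatment of the Off-diagonal Sum}

\subsubsection{Initial Reductions}
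Put $K=T^{1-\delta+2\ve}$. By \eqref{eq:xy}, Lemma \ref{lem:Bessel} and the Weil bound, the terms with $cm_1m_2>K$ are negligible. In the others we insert \eqref{eq:Bessel}, and open both the cosine and the Kloosterman sum. The sums over $n_1$ and $n_2$ then separate. Write
\[
S_i(m;\alpha)=\sum_nb_i(m,n)e(n\alpha),
\]
\[
\mathcal M_i(m,m')=\sum_\pm\sum_{c\leqslant K/mm'}\frac1c\sum_{a\,(c)}\int_{-\varrho}^\varrho\Big|S_i\Big(m;\frac ac\pm\frac{m\exp(r)}{cm'}\Big)\Big|^2\nd r .
\]
As $g(r)\ll\CH$, Cauchy's inequality gives
\begin{equation}\label{eq:OM}
\mathscr O\ll\sum_{m_1m_2\leqslant K}\sqrt{\mathcal M_1(m_1,m_2)\,\mathcal M_2(m_2,m_1)}+T^{-J}.
\end{equation}
We claim that, for every block,
\begin{equation}\label{eq:claim}
\mathcal M(m,m')\ll T^{-\delta+\ve}\frac{m'}m\beta(m)^2,\qquad\beta(m)=\frac1m\sum_{d\mid m}|A(m/d,1)| .
\end{equation}

\subsubsection{Blocks of Type {\rm(II)}}
By \eqref{eq:Hecke3} and \eqref{eq:RS}, $\sum_n|b(m,n)|^2\ll T^\ve\beta(m)^2$. For any $\alpha$, orthogonality gives
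\[
\frac1c\sum_{a\,(c)}\Big|S\Big(m;\frac ac+\alpha\Big)\Big|^2\leqslant\Big(1+\frac{T^{1-\delta}}{cm^2}\Big)\sum_n|b(m,n)|^2 .
\]
Summing over $c$ and integrating over $r$, we obtain \eqref{eq:claim}.

\subsubsection{Blocks of Types {\rm(I)} and {\rm(III)}}
For type (I), omit the sum over $p$ below and read $p=M=1$. By \eqref{eq:Hecke3},
\begin{equation}\label{eq:SG}
S(m;\alpha)=\frac1m\sum_{d\mid m}\frac{\mu(d)A(m/d,1)}{\sqrt d}\,G(d\alpha),
\end{equation}
where, with $X=N/m^2d$,
\[
G(\alpha)=\sum_{M<p\leqslant2M}\frac{A(p)}{\sqrt p}\sum_n\frac{A(n)}{\sqrt n}w\Big(\frac nX\Big)e(pn\alpha).
\]
We may assume $X\geqslant1/2$. For $Q\geqslant1$ and $U>0$ define
\[
\mathcal G(Q,U)=\frac1{QU}\sum_{Q\leqslant q<2Q}\ \sumx_{b\,(q)}\int_{-U}^U\Big|G\Big(\frac bq+\frac\xi{MX}\Big)\Big|^2\nd\xi .
\]

\begin{lem}\label{lem:arcs}
Let $R=Q(1+U)\ll T$. Then $\mathcal G(Q,U)\ll RT^\ve$ for type {\rm(I)}, and $\mathcal G(Q,U)\ll(R+MX^{2/3})T^\ve$ for type {\rm(III)}.
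\end{lem}

\begin{proof}
For any real $\sigma$,
\begin{equation}\label{eq:Mellin}
\sum_n\frac{A(n)}{\sqrt n}w\Big(\frac nX\Big)e\Big(\frac{bn}q+\frac{\xi n}X\Big)=\frac1{2\pi i}\int_{(\sigma)}\widetilde w_\xi(s)X^sL(1/2+s;b/q)\nd s .
\end{equation}
For type (I) take $\sigma=0$, and truncate at $|s|=(1+U)T^\ve$ by \eqref{eq:decay}. Lemma \ref{lem:FM} and \eqref{eq:meantwist} give $\mathcal G\ll R^{-1}R^2T^\ve$.

For type (III), suppose first that $X>R^3T^\ve$. For each $p$, apply \eqref{eq:Mellin} with $pb/q$ in lowest terms, with $p\xi/M$ in place of $\xi$, and with $\sigma=-J$. By \eqref{eq:left} and \eqref{eq:decay}, the $n$-sum is $O(R(R^3/X)^J)$, which is negligible. If instead $X\leqslant R^3T^\ve$, we use \eqref{eq:LSadd}. The coefficients of $G$ have bounded $\ell^2$-norm, so
\[
\mathcal G\ll Q+MX/R\ll R+MX^{2/3}T^\ve.\qedhere
\]
\end{proof}

We return to $\mathcal M(m,m')$. Fix $d\mid m$, a sign, and a range $C\leqslant c<2C$ with $C\leqslant K/mm'$. The argument of $G$ is
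\[
\frac{d(am'\pm m)}{cm'}+\frac\xi{MX},\qquad\xi=\pm\frac{MN(\exp(r)-1)}{cmm'} .
\]
With $U=2\varrho MN/Cmm'$, we have $|\xi|\leqslant U$ and $|\mathrm dr/\mathrm d\xi|\ll\varrho/U$.

Let $b/q$ be the first fraction in lowest terms, so that $q\mid cm'$. For given $c$, each $b/q$ modulo $1$ arises from at most $d$ values of $a$. For given $q$, there are at most $2Cm'/q$ values of $c$. Hence
\[
\sum_{C\leqslant c<2C}\frac1c\sum_{a\,(c)}\int_{-\varrho}^\varrho|G|^2\nd r\ll\varrho\,dm'\sum_{Q\leqslant2Cm'}\mathcal G(Q,U),
\]
with $Q$ dyadic. As $MN\leqslant T^{2-\delta}$, we have $Q(1+U)\ll K/m$. For type (III) also $MX^{2/3}\leqslant MN^{2/3}/m\leqslant K/m$. By Lemma \ref{lem:arcs}, the right-hand side is $O(T^{-\delta+\ve}dm'/m)$. Summing over dyadic $C$, and applying Minkowski's inequality to \eqref{eq:SG}, we obtain \eqref{eq:claim}.

\subsection{Conclusion}
The factors $m_2/m_1$ and $m_1/m_2$ cancel in \eqref{eq:OM}, and $\sum_{m\leqslant K}\beta(m)\ll T^\ve$. Therefore $\mathscr O\ll T^{-\delta+\ve}$. Together with \eqref{eq:diag} and \eqref{eq:Eis}, this proves Theorem \ref{thm:mean}.

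\section{The Higher Moments}

\subsection{Proof of Theorem \ref{thm:primes}}

\subsubsection{Initial Reductions}
Let $z_p$ be complex numbers, let $F=\sum z_p$ and $Z=\sum|z_p|^2$, and let $e_k$ be the $k$-th elementary symmetric function of the $z_p$. Newton's identities give $F^k-k!\,e_k\ll\sum_{i=2}^k|F|^{k-i}Z^{i/2}$. Hence
\begin{equation}\label{eq:Newton}
|F|^k\ll|e_k|+Z^{k/2},\qquad|e_k|\ll|F|^k+Z^{k/2}.
\end{equation}
Take $z_p=\overline{c(p)f_j(p)}=a_p\lambda_j(p)p^{it_j}$, so that $\sum|a_p|^2\ll1$. By \eqref{eq:single}, $\|Z\|_k\ll T^\ve$. It remains to prove $\|e_k\|_2\ll T^\ve$. Here
\[
e_k=\sum_nb_n\lambda_j(n)n^{it_j},
\]
where $b_n=a_{p_1}\cdots a_{p_k}$ if $n$ is a product of $k$ distinct primes $p_i\in(M,2M]$, and $b_n=0$ otherwise.

Split $b_n$ into $O(1)$ pieces $b_nw(n/N)$, with $w$ real and supported in $[1,2]$, and $N\asymp M^k$. We apply Lemma \ref{lem:Young} to the real and imaginary parts of each piece, noting that $\overline{b_n}$ has the same shape as $b_n$. If $M^k\leqslant T$, we are done. Otherwise take $C=M^k/T$. The hypotheses give
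\begin{equation}\label{eq:C}
C\leqslant M,\qquad\text{and}\quad C\leqslant T^{1/2}\ \text{ if }k=2 .
\end{equation}
After the substitution $\xi=\nu N/qT$, it suffices to bound by $T^\ve$ the sums
\begin{multline}\label{eq:SQU}
\frac1T\sum_{\substack{Q\leqslant q<2Q\\q<C}}\frac1{q^2}\sum_{0<|h|\leqslant qT^\ve}\int_{U/2\leqslant|\xi|\leqslant U}\min\Big\{\frac1{|\xi|},\frac{q^2}{C|h|}\Big\}\\
\cdot\Big|\sum_nb_nS(h,n;q)w\Big(\frac nN\Big)e\Big(\frac{\xi n}N\Big)\Big|^2\nd\xi,
\end{multline}
for $1\leqslant Q\leqslant C$ and $T^{-10}\leqslant U\ll C/Q$. The range $|\xi|\leqslant T^{-10}$ is estimated trivially.

\subsubsection{Passage to Multiplicative Characters}
By \eqref{eq:C}, $(n,q)=1$ whenever $b_n\neq0$. For such $n$,
\[
S(h,n;q)=\frac1{\varphi(q)}\sum_{\chi\,(q)}\mathfrak g_1(\chi)\mathfrak g_h(\chi)\overline\chi(n),\qquad\mathfrak g_h(\chi)=\sum_{a\,(q)}\chi(a)e\Big(\frac{ah}q\Big).
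\]
If $\chi$ has conductor $q^\star$, then $|\mathfrak g_1(\chi)|^2\leqslant q^\star$ and $|\mathfrak g_h(\chi)|^2\leqslant q(h,q)$, by \cite[Theorem 9.12]{MV}. Also
\begin{equation}\label{eq:Gaussorth}
\sum_{h\,(q)}\mathfrak g_h(\chi)\overline{\mathfrak g_h(\chi')}=q\varphi(q)\delta_{\chi,\chi'} .
\end{equation}
Put
\[
B(\chi,v)=\sum_nb_n\overline\chi(n)n^{-iv},\qquad F(\chi,v)=\sum_pa_p\overline\chi(p)p^{-iv}.
\]
Both depend only on the primitive character inducing $\chi$, and $B\ll|F|^k+1$ by \eqref{eq:Newton}. Let $U_1=(1+U)T^\ve$, so that $QU_1\ll CT^\ve$. Up to a negligible error, the $n$-sum in \eqref{eq:SQU} is
\[
\frac1{2\pi}\int_{-U_1}^{U_1}\widetilde w_\xi(iv)\frac{N^{iv}}{\varphi(q)}\sum_{\chi\,(q)}\mathfrak g_1(\chi)\mathfrak g_h(\chi)B(\chi,v)\nd v .
\]

Let $\mathcal S(B')$ be the expression obtained from \eqref{eq:SQU} in this way, with any function $B'$ of the primitive character and of $v$ in place of $B$. Then $\mathcal S^{1/2}$ is a seminorm. Write
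\[
I(B')=\sum_{q^\star<\min\{2Q,C\}}\ \sumx_{\chi\,(q^\star)}\int_{-U_1}^{U_1}|B'(\chi,v)|^2\nd v .
\]
We shall use that the sum of $q^\star/q$ over the multiples $q\in[Q,2Q)$ of $q^\star$ is $O(1)$.

The first entry of the minimum, the first bound of Lemma \ref{lem:FM} and \eqref{eq:Gaussorth} give
\begin{equation}\label{eq:boundA}
\mathcal S(B')\ll\frac{T^\ve}{TQU_1}I(B').
\end{equation}
The second entry, the second bound of Lemma \ref{lem:FM} and $\sum_h(h,q)/|h|\ll T^\ve$ give
\[
\mathcal S(B')\ll\frac{T^\ve}{TC}\sum_q\Big(\sum_{\chi\,(q)}\sqrt{\frac{q^\star}q}\int_{-U_1}^{U_1}|B'(\chi,v)|\nd v\Big)^2 .
\]
Recall that $TC=M^k$. If $B'\ll|B_1B_2|$, then by Cauchy's inequality
\begin{equation}\label{eq:boundB}
\mathcal S(B')\ll\frac{T^\ve}{M^k}\,I(B_2)\,\max_q\sum_{\chi\,(q)}\int_{-U_1}^{U_1}|B_1(\chi,v)|^2\nd v .
\end{equation}

For a threshold $\Delta\geqslant1$, write $B=B^\sharp+B^\flat$, where $B^\sharp$ is the restriction of $B$ to the set $\{|F|^2\geqslant\Delta\}$. Let $F^\sharp$ be the restriction of $F$ to the same set. Then $B^\sharp\ll|F^\sharp|^k$.

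\subsubsection{The Case $k\geqslant3$}
Take $\Delta=1$. Then $B^\flat\ll1$, and \eqref{eq:boundA} gives $\mathcal S(B^\flat)\ll QT^{\ve-1}\ll T^\ve$. Apply \eqref{eq:boundB} with $B_1=F$ and $B_2=F^{k-1}$. By \eqref{eq:LS1} and \eqref{eq:LS2},
\[
\mathcal S(B^\sharp)\ll T^\ve M^{-k}(QU_1+M)(Q^2U_1+M^{k-1})\ll T^\ve,
\]
since $QU_1\ll MT^\ve$ and $k-1\geqslant2$.

\subsubsection{The Case $k=2$}
Take $\Delta=QU_1^{1/2}T^\ve$. Now $|B^\flat|^2\ll\Delta|F|^2+1$, so \eqref{eq:boundA}, \eqref{eq:LS2} and \eqref{eq:C} give
\[
\mathcal S(B^\flat)\ll\frac{T^\ve\Delta(Q^2U_1+M)}{TQU_1}\ll\frac{C^2+M}T\,T^\ve\ll T^\ve .
\]
For $v_0\in[0,1)$, apply \eqref{eq:HM}, with a smaller $\ve$, to the pairs $(\chi,v)$ with $v\in v_0+\BZ$ and $|F|^2\geqslant\Delta$. The term containing $|\mathcal R|$ is absorbed by the left-hand side. Integrating over $v_0$, we get $I(F^\sharp)\ll MT^\ve$. Now use \eqref{eq:boundB} with $B_1=B_2=F^\sharp$. The maximum there is at most $I(F^\sharp)$, so $\mathcal S(B^\sharp)\ll T^\ve$. Theorem \ref{thm:primes} is proved.

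\subsection{Proof of Theorem \ref{thm:smooth}}
Let $\eta>0$ be small in terms of $a'-a$, and let $z=T^\eta$. Write $\ell=\ell_0\ell_1\cdots\ell_t$ as follows. The factor $\ell_0$ is the square-full part of $\ell$. List the primes of $\ell/\ell_0$ in increasing order. Collect those up to $z$ into consecutive groups, closing a group as soon as its product exceeds $z$; the last of these groups may be incomplete. Each prime above $z$ forms a group by itself. Thus $t\leqslant1/\eta+2$, and $\ell_1,\dots,\ell_t$ are, in this order, of the following kinds:
\begin{itemize}
\item[(i)] square-free, with $P^+(\ell_i)\leqslant z$ and $\ell_i/P^+(\ell_i)\leqslant z<\ell_i$;
\item[(ii)] square-free, with $1<\ell_i\leqslant z$ (at most one factor);
\item[(iii)] prime, with $z<\ell_i\leqslant T^{3/4}$.
\end{itemize}
Conversely, each such tuple with $(\ell_i,\ell_0)=1$ and $P^+(\ell_i)<P^-(\ell_{i+1})$ for $i\geqslant1$ comes from exactly one $\ell$.

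Fix $\ell_0$, the sequence of kinds, and dyadic ranges $N_i<\ell_i\leqslant2N_i$ with $\ell_0N_1\cdots N_t\leqslant2N$. We separate the variables in $w$ by Mellin inversion. For the inequalities we use, for integers $1\leqslant x,y\leqslant T$,
\[
\mathbf 1_{x<y}=\int_0^1e((y-x)\vartheta)\sum_{1\leqslant h\leqslant T}e(-h\vartheta)\nd\vartheta,
\]
where the kernel has $L^1$-norm $O(\log T)$. At the cost of a power of $\log T$, we are left with products
\begin{equation}\label{eq:product}
f(\ell_0)\prod_{i=1}^tF_i,\qquad F_i=\sum_{N_i<\ell_i\leqslant2N_i}c_i(\ell_i)f(\ell_i),\quad|c_i|\leqslant1,
\end{equation}
each $c_i$ being supported on one kind. Write $\ell_0=T^{a_0}$ and $N_i=T^{a_i}$, so that $\sum_{i\geqslant0}a_i\leqslant a+o(1)$. We have $\|F_i\|_{2k_i}\ll T^\ve$ for the following bounded integers $k_i$.
\begin{itemize}
\item[(i)] $k_i=\lfloor1/a_i\rfloor-1$, by Lemma \ref{lem:short}. Here $\eta-o(1)\leqslant a_i\leqslant2\eta$, so $1/k_i\leqslant a_i/(1-4\eta)$.
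\item[(ii)] $k_i=\lfloor1/\eta\rfloor-1$, by Lemma \ref{lem:short}. Here $1/k_i\leqslant2\eta$.
\item[(iii)] $k_i=\lfloor1/a_i\rfloor+1$, by Theorem \ref{thm:primes}. Here $1/k_i\leqslant a_i$.
\end{itemize}
With $k_0=\lceil1/\max\{a_0,\eta\}\rceil$ we have $k_0a_0\leqslant2$, so \eqref{eq:single} gives
\[
\|f(\ell_0)\|_{2k_0}\ll T^\ve\alpha(\ell_0),\qquad\alpha(\ell)=\ell^{-1/2}\sum_{m^2n=\ell}|A(m,n)| .
\]
Altogether $\sum_{i\geqslant0}1/k_i\leqslant a/(1-4\eta)+3\eta+o(1)\leqslant a'$. By H\"older's inequality, the $2/a'$-norm of \eqref{eq:product} is $O(T^\ve\alpha(\ell_0))$.

It remains to sum over $\ell_0$. For $m^2n=p^e$, the number $A(m,n)$ is a Schur polynomial of degree $e$ in the $\alpha_i(p)$. So \eqref{eq:KS} gives
\[
\sum_{e\geqslant2}\alpha(p^e)\ll\frac{1+|A(p)|^2}p .
\]
By \eqref{eq:Mertens}, the sum of $\alpha(\ell_0)$ over square-full $\ell_0\leqslant T$ is $O((\log T)^{O(1)})$. Theorem \ref{thm:smooth} follows.

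\section{The Second Moment}

\subsection{Approximate Functional Equation}
Fix a smooth non-increasing function $V$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $w_0(x)=V(x)-V(2x)$. In the rest of the paper, $X,Y,M,N$ denote powers of $2$. Put
\[
D_X=\sum_\ell f(\ell)V(\ell/X)=\sum_{1\leqslant N\leqslant X}\sum_\ell f(\ell)w_0(\ell/N).
\]
For $Y\leqslant X\leqslant T^{2-\delta}$, Theorem \ref{thm:mean} and \eqref{eq:RS} give
\begin{equation}\label{eq:DD}
\langle D_X,D_Y\rangle=\gamma\log Y+O(1).
\end{equation}
Write $L_j=L(s_j,\phi\times u_j)$. The functional equation \cite[\S12.3]{Gol} may be written
\[
L(s_j-z,\phi\times u_j)=\theta_jG_j(z)\sum_\ell\overline{f_j(\ell)}\,\ell^{-z}\qquad(\mathrm{Re}\,z\geqslant1),
\]
where $|\theta_j|=1$ and $G_j$ is a quotient of gamma factors with $G_j(0)=1$. It is holomorphic for $\mathrm{Re}\,z>-1/7$. Only three of its six gamma ratios involve $t_j$. So for $t_j\asymp T$ and fixed $\sigma=\mathrm{Re}\,z\geqslant-1/8$, Stirling's formula gives
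\begin{equation}\label{eq:Stirling}
G_j(z)\ll T^{3\sigma}(1+|z|)^{O(1)}.
\end{equation}

\begin{lem}\label{lem:AFE}
If $X,Y\leqslant T^{2-\delta}$ and $XY\asymp T^3$, then $\|L-D_X-\theta\overline{D_Y}\|_2\ll1$.
\end{lem}

\begin{proof}
The Mellin transform $\widetilde V(z)$ decays rapidly in vertical strips, and its only pole is at $z=0$, with residue $1$. Write $D_X$ as a Mellin integral, move the contour to $\mathrm{Re}\,z=-1$, and apply the functional equation. We obtain
\[
\overline{\theta_j}(L_j-D_X)-\overline{D_Y}=\sum_\ell\frac{\overline{f_j(\ell)}}{2\pi i}\int_{(1)}\Phi_j(z)\Big(\frac\ell Y\Big)^{-z}\nd z,
\]
where
\[
\Phi_j(z)=-\widetilde V(-z)G_j(z)(XY)^{-z}-\widetilde V(z).
\]
The poles at $0$ cancel. By \eqref{eq:Stirling}, $\Phi_j(z)\ll(1+|z|)^{-J}$ on each fixed line $\sigma\geqslant-1/8$, $\sigma\neq0$, uniformly for $t_j\asymp T$.

Insert the partition $\sum_Nw_0(\ell/N)=1$. For $N>YT^{\delta/2}$, a large $\sigma$ shows that the contribution is negligible. For the other $N$, take $\sigma=-1/8$ if $N\leqslant Y$, and $\sigma=1$ if $N>Y$. By Theorem \ref{thm:mean} with $\delta/2$ in place of $\delta$,
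\[
\Big\|\sum_\ell f(\ell)w_0(\ell/N)(\ell/N)^{-\bar z}\Big\|_2\ll(1+|z|)^{O(1)} .
\]
By Minkowski's inequality, the total norm is
\[
\ll\sum_N\min\{(N/Y)^{1/8},Y/N\}\ll1.\qedhere
\]
\end{proof}

From now on, $X$ is the largest power of $2$ up to $T^{2-\delta}$, and $Y\asymp T^{1+\delta}$.

\subsection{Proof of Theorem \ref{thm:second}}
Let $R=D_X-D_Y$. Lemma \ref{lem:AFE}, applied to both $(X,Y)$ and $(Y,X)$, gives $\|R-\theta\overline R\|_2\ll1$. By \eqref{eq:DD}, $\langle R,D_Y\rangle\ll1$. Therefore
\[
|\langle R,\theta\overline{D_Y}\rangle|=|\langle\theta\overline R,D_Y\rangle|\ll\sqrt{\log T}.
\]
Since $L$ differs from $R+D_Y+\theta\overline{D_Y}$ by a function of bounded norm,
\[
\|L\|_2^2=(1-2\delta)\gamma\log T+\|D_Y+\theta\overline{D_Y}\|_2^2+O(\sqrt{\log T}).
\]
The second term lies between $0$ and $4(1+\delta)\gamma\log T+O(1)$. As $\delta$ is arbitrary,
\begin{equation}\label{eq:L2}
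1-o(1)\leqslant\frac{\|L\|_2^2}{\gamma\log T}\leqslant5+o(1).
\end{equation}

To remove the Gaussian, replace $T$ by a variable $T'$, multiply by $\CH$, and integrate against $\mathrm dT'/\sqrt\pi\varPi(T')$. Fix a small $\eta>0$. If $T'$ runs from a large constant to $(1+\eta)T$, the resulting weight is at least $1-\eta$ for $1\ll_\eta t_j\leqslant T$. If $T'$ runs over $[\eta T,(1-\eta)T]$, it is at most $1+o(1)$, and negligible for $t_j>T$. Since $\CH/\sqrt\pi\varPi=2T'/\pi^2$, Theorem \ref{thm:second} follows from \eqref{eq:L2} on letting $\eta\to0$.

\section{The Test Polynomial}

\subsection{Setup}
Let $N_1$ be the largest power of $2$ with $2N_1\leqslant T^{1-\delta}$. We take $W=W_1+W_2$, where
\[
W_1=\sum_{P^+(\ell)\leqslant T^{3/4}}f(\ell)V(\ell/N_1),
\]
\[
W_2=\sum_{M,N}\ \sum_{M<p\leqslant2M}f(p)\sum_\ell f(\ell)w_0(\ell/N),
\]
and $M,N$ run over the powers of $2$ with
\begin{equation}\label{eq:region}
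M\leqslant T^{3/4},\qquad N\leqslant T^{1/2-\delta},\qquad MN\geqslant T,\qquad MN^{2/3}\leqslant T^{1-\delta}.
\end{equation}
Thus $W_1$ is a block of type (II), and $W_2$ is a sum of $O(\log^2T)$ blocks of type (III). In $W_2$ the prime $p$ is the largest prime factor of $p\ell$, and $T/2\leqslant p\ell\leqslant4T^{5/4}$. Hence
\[
W=\sum_{\ell\leqslant X}\rho(\ell)f(\ell),\qquad0\leqslant\rho(\ell)\leqslant1 .
\]

\subsection{A Moment beyond the Second}

\begin{lem}\label{lem:Wp}
Let $1/p_0=1/2-\delta/4$. Then $\|W\|_{p_0}\ll T^\ve$.
\end{lem}

\begin{proof}
For $W_1$, apply Theorem \ref{thm:smooth} to each dyadic piece, with $a=1-\delta$ and $a'=1-\delta/2$. In $W_2$, the sum over $p$ has $4$-norm $O(T^\ve)$, by Theorem \ref{thm:primes} with $k=2$. The sum over $\ell$ has $4/(1-\delta)$-norm $O(T^\ve)$, by Theorem \ref{thm:smooth} with $a=1/2-\delta$ and $a'=(1-\delta)/2$; the condition on $P^+(\ell)$ is vacuous here. H\"older's inequality completes the proof.
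\end{proof}

\subsection{Evaluation of the Mass}

\begin{lem}\label{lem:mass}
We have
\[
\sum_\ell\rho(\ell)\frac{\kappa(\ell)}\ell=(\Theta+O(\delta)+o(1))\,\gamma\log T,
\]
with an absolute constant in $O(\delta)$, where
\[
\Theta=\frac{11}8-\frac12\log\frac{512}{243}=1.00236\ldots>1 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:Mertens} and partial summation, for fixed $0<b_1<b_2$,
\begin{equation}\label{eq:primes}
\sum_{T^{b_1}<p\leqslant T^{b_2}}\frac{\kappa(p)}p\longrightarrow\int_{b_1}^{b_2}\frac{\mathrm db}b .
\end{equation}
An integer up to $N_1$ with a prime factor $p>T^{3/4}$ is uniquely of the form $p\ell$ with $\ell<p$. So $W_1$ contributes
\[
\sum_{\ell\leqslant N_1}\frac{\kappa(\ell)}\ell-\sum_{T^{3/4}<p\leqslant N_1}\frac{\kappa(p)}p\sum_{\ell\leqslant N_1/p}\frac{\kappa(\ell)}\ell+O(1).
\]
By \eqref{eq:RS} and \eqref{eq:primes}, in units of $\gamma\log T$ and up to $O(\delta)+o(1)$, this is
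\[
1-\int_{3/4}^1\frac{1-b}b\nd b=\frac54-\log\frac43=0.96231\ldots.
\]
For $W_2$, write $M=T^b$ and $N=T^a$. Up to $O(\delta)$, the region \eqref{eq:region} is
\[
\frac12\leqslant b\leqslant\frac34,\qquad1-b\leqslant a\leqslant\min\Big\{\frac12,\frac32(1-b)\Big\}.
\]
In the same units, $W_2$ therefore contributes
\[
\int_{1/2}^{2/3}\frac{b-1/2}b\nd b+\int_{2/3}^{3/4}\frac{1-b}{2b}\nd b=\frac18-\frac12\log\frac{32}{27}=0.04005\ldots.
\]
The two contributions add up to $\Theta$.
\end{proof}

\subsection{Conclusion}
Since $V(\ell/X)=1$ on the support of $\rho$, and $\rho^2\leqslant\rho$, Theorem \ref{thm:mean} and Lemma \ref{lem:mass} give
\begin{align*}
\langle D_X,W\rangle&=(\Theta+O(\delta)+o(1))\,\gamma\log T,\\
\|W\|_2^2&\leqslant(\Theta+O(\delta)+o(1))\,\gamma\log T .
\end{align*}
By \eqref{eq:DD}, $\|\theta\overline{D_Y}\|_2^2=(1+\delta)\gamma\log T+O(1)$. Lemma \ref{lem:AFE} and Cauchy's inequality now yield
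\[
|\langle L,W\rangle|\geqslant\big(\Theta-\sqrt\Theta-O(\delta)-o(1)\big)\gamma\log T .
\]
As $\Theta>1$, we may fix $\delta$ so small that the right-hand side is $\gg\log T$.

Let $\mathbf 1_{L\neq0}$ be the indicator function of the $j$ with $L_j\neq0$. By H\"older's inequality, \eqref{eq:L2} and Lemma \ref{lem:Wp},
\[
\log T\ll\|L\|_2\,\|W\|_{p_0}\,\|\mathbf 1_{L\neq0}\|_{4/\delta}\ll T^\ve\,\|\mathbf 1_{L\neq0}\|_{4/\delta}.
\]
Since $\delta$ is fixed and $\ve$ is arbitrary,
\[
\sum_{L(s_j,\phi\times u_j)\neq0}\omega_j\Omega(t_j)\gg T^{2-\ve}.
\]
The terms with $t_j>2T$ are negligible, and $\omega_j\ll t_j^\ve$. Replacing $T$ by $T/2$, we obtain Theorem \ref{thm:main}.

\end{document}
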